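\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Irr}{Irr}

\title[Globalization of Discrete Series]{Globalization of discrete series over function fields with minimal ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

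\begin{document}

\begin{abstract}
Let $H$ be a connected reductive group over a global function field of characteristic $p$. We globalize any finite collection of discrete series representations with compatible central characters. The resulting cuspidal representation is a twist of Steinberg at one auxiliary place, and is unramified at every remaining place where $H$ and the central character are. It is tempered everywhere, its Langlands parameter has large image, and unipotent periods can be preserved. The auxiliary place cannot be omitted in general. For periods along unipotent radicals, it can be omitted after a cyclic extension of degree $p$. This strengthens a theorem of Gan and Lomel\'i on supercuspidal representations.
\end{abstract}

\maketitle

\section{\bf Statement of Results}

Gan and Lomel\'i \cite[Theorem 1.1]{GL} globalize supercuspidal representations over a function field, together with a unipotent period, so that all other local components lie in principal series of depth zero on the derived group. We extend their theorem to all discrete series and cut the auxiliary ramification down to one Steinberg place.

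For a group $H$ over a function field $k$, write $H_v=H(k_v)$. An irreducible representation of $H_v$ with central character $\omega_v$ will be called \emph{minimally ramified} if:
\begin{itemize}
\item it is a constituent of a representation unitarily induced from a minimal parabolic subgroup;
\item it has a nonzero vector fixed by the pro-$p$ radical of an Iwahori subgroup of $H_v^{der}$;
\item it is unramified (has a nonzero vector fixed by a hyperspecial subgroup) whenever $H_v$ and $\omega_v$ are unramified.
\end{itemize}

\begin{thm}\label{T:main}
Fix the following:
\begin{itemize}
\item a global function field $k$ of characteristic $p$, with ring of adeles $\A$, and a nonempty finite set $S_0$ of places;
\item a connected reductive $k$-group $H$, with center $Z$;
\item a smooth connected $k$-split unipotent subgroup $N\subset H$, possibly trivial;
\item unitary characters $\chi$ of $N(\A)$ and $\omega$ of $Z(\A)$, trivial on $N(k)$ and $Z(k)$;
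\item for each $v\in S_0$, a discrete series representation $\pi_v$ of $H_v$ which embeds in
\[ \cL_v:=L^2(Z_vN_v\backslash H_v,\ \omega_v\otimes\chi_v). \]
\end{itemize}
Then, for all but finitely many places $w$, there is a cuspidal representation $\Pi$ of $H(\A)$ with central character $\omega$ such that:
\begin{itemize}
\item[(i)] $\Pi_v\cong\pi_v$ for $v\in S_0$;
\item[(ii)] $\Pi_w$ is the Steinberg representation, twisted by a character trivial on Iwahori subgroups;
\item[(iii)] $\Pi_v$ is minimally ramified for every $v\notin S_0\cup\{w\}$;
\item[(iv)] the automorphic $(N,\chi)$-period of $\Pi$ is nonzero;
\item[(v)] if $\omega$ has finite order, the Zariski closure of the image of V.~Lafforgue's parameter of $\Pi$ contains the derived group of the dual group $H^\vee$.
\end{itemize}
In particular, $\Pi$ is tempered at every place.
\end{thm}

Some comments on the statement:
\begin{itemize}
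\item[-] The hypothesis on $\pi_v$ is equivalent to the obviously necessary condition $\Hom_{Z_vN_v}(\pi_v,\omega_v\otimes\chi_v)\neq0$ in three cases. The first is $N=1$. The second is that of supercuspidal $\pi_v$, where one integrates matrix coefficients over $N_v$, as in \cite[\S2.1]{GL}. The third is that of a Whittaker datum $(N,\chi)$: on the split torus, a Whittaker function is supported in a translate of the positive cone, where it agrees with a matrix coefficient.

\item[-] For other $(N,\chi)$, distinction alone is not enough. If $N$ is the unipotent radical of a proper parabolic subgroup, the Steinberg representation is $(N,1)$-distinguished, but cusp forms have no $(N,1)$-period. We do not know whether our hypothesis is necessary for every $(N,\chi)$.

\item[-] The theorem contains \cite[Theorem 1.1]{GL}. There $\omega$ is given only on the connected center $Z^0$, and a twist makes it unitary. Together with the central characters of the $\pi_v$, it defines a character of $Z(k)Z^0(\A)\prod_{v\in S_0}Z_v$ trivial on $Z(k)$, which extends to $Z(\A)$.

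\item[-] The place $w$ cannot be omitted, and it cannot be arbitrary. A cuspidal representation of ${\rm PGL}_2$ over $\mathbb F_q(t)$ has conductor of degree $d\geq4$, since its $L$-function is a polynomial in $q^{-s}$ of degree $d-4$. If $S_0=\{\infty\}$ and $\pi_\infty$ is supercuspidal of depth zero, hence of conductor $2$, then $w$ is needed and must have degree at least $2$.
\end{itemize}

For a single supercuspidal representation of a quasi-split group, Lomel\'i \cite[Lemma 3.1]{Lo} needs only one auxiliary place, carrying a constituent of a tamely ramified principal series. Over number fields, discrete series were globalized by Clozel \cite{Cl}. Over function fields the problem was raised in \cite[\S8]{GL}, where a conjectural simple trace formula yields a $\Pi$ for which $\Pi_v$ and $\pi_v$ have the same supercuspidal support. Beuzart-Plessis proved an unconditional result of this kind in the appendix to \cite{GHS}. It requires a supercuspidal place, and it gives neither $\Pi_v\cong\pi_v$ nor a period. In \cite{GHS} and \cite{LH}, irreducible parameters are obtained by imposing a simple supercuspidal representation at a further place.

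If the field may be enlarged, as in \cite[Corollary 1.2]{GL}, the auxiliary place disappears.

\begin{thm}\label{T:ext}
In the setting of Theorem \ref{T:main}, let $N$ be the unipotent radical of a parabolic $k$-subgroup (possibly $H$ itself). Let $\chi=\psi\circ\ell$, where $\ell\in\Hom_k(N,\mathbb G_a)$ and $\psi$ is a nontrivial character of $k\backslash\A$. Then there are a cyclic extension $k'/k$ of degree $p$, split at $S_0$, and a cuspidal representation $\Pi$ of $H(\A_{k'})$ with central character $\omega'=\omega\circ{\rm Nm}_{k'/k}$, such that:
\begin{itemize}
\item[(i)] $\Pi_{v'}\cong\pi_v$ at one place $v'$ above each $v\in S_0$;
\item[(ii)] $\Pi$ is minimally ramified at all other places of $k'$;
\item[(iii)] the $(N,\chi')$-period of $\Pi$ is nonzero, where $\chi'=\psi\circ{\rm Tr}_{k'/k}\circ\ell$.
\end{itemize}
\end{thm}

\begin{cor}\label{C:local}
Let $F$ be a local field of characteristic $p$, let $H$ be a split adjoint group, and let $\pi_1,\dots,\pi_a$ be discrete series representations of $H(F)$. There are a function field $k$, places $v_1,\dots,v_a$ with $k_{v_i}\cong F$, and a cuspidal representation $\Pi$ of $H(\A_k)$ with $\Pi_{v_i}\cong\pi_i$ which is unramified and tempered at every other place. If all the $\pi_i$ are generic, $\Pi$ can be taken globally generic.
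\end{cor}

As in \cite{HL,GL}, we use Poincar\'e series and control them by the product formula. We reach discrete series by combining weak containment with isolation in the Fell topology. This strategy goes back to \cite{BLS}, and is used for periods over number fields in \cite[\S16]{SV}, \cite[Appendix A]{ILM} and \cite{Tk}. Here the isolation comes from purity, which spreads from one unramified place to all places as in \cite{ST}. It is proved in \S\ref{S:isol}. The main new step, in \S\ref{S:main}, is a choice of chamber at $w$ that concentrates the Poincar\'e series on the Steinberg representation. Forcing a large Galois image by local conditions is a familiar idea; see for instance \cite{KLS}. Theorem \ref{T:ext} and its corollary are proved in \S\ref{S:ext}.

\section{\bf Isolation of Discrete Series}\label{S:isol}

We keep the data of Theorem \ref{T:main}. Let $H(\A)^1$ be the common kernel of the absolute values of the $k$-rational characters. The group $Z(k)\backslash(Z(\A)\cap H(\A)^1)$ is compact. After a twist by a unitary character of $H(\A)/H(\A)^1$, we may and do assume in both theorems that $\omega$ has finite order.

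For a finite set $S$ of places, a subscript $S$ denotes the product over $S$ and a superscript $S$ the restricted product away from $S$. Let $\Irr(H_S)$ be the set of irreducible unitary representations with central character $\omega_S$. Its Fell topology is second countable, and its points are closed. We write $\Ind$ for normalized induction, $\ind$ for compact induction and $r_Q$ for normalized Jacquet modules. Weak containment is denoted by $\prec$; it is preserved by induction and tensor products \cite[Appendix F]{BHV}.

\subsection{\bf Galois parameters.}\label{SS:galois}
Fix a prime $l\ne p$ and an isomorphism $\overline\Q_l\cong\C$. Let $\Ad$ be the representation of ${}^LH$ on the Lie algebra of $H^\vee_{der}$. We use the following results.
\begin{itemize}
\item[(a)] V.~Lafforgue \cite{VL} attaches to a cuspidal $\Pi$ a continuous parameter $\rho_\Pi:\Gal(k^{sep}/k)\to{}^LH(\overline\Q_l)$ whose image has reductive Zariski closure, and which is unramified wherever $\Pi$ is. If there are several, we fix one.
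\item[(b)] Genestier and Lafforgue \cite[Th\'eor\`eme 0.1 and its nonsplit form]{GeL} attach a semisimple Weil group parameter $\varphi_\tau$ to each irreducible smooth representation $\tau$ of a reductive group over $k_v$. It is compatible with parabolic induction, unramified twists and Satake parameters, and $\varphi_{\Pi_v}$ is the semisimplification of $\rho_\Pi$ at $v$. See also \cite[\S2]{GHS} and \cite{LH}.
\item[(c)] Each irreducible constituent of $\Ad\circ\rho_\Pi$ is pure of some real weight \cite[Th\'eor\`eme VII.6]{LL}. Call $\Pi$ \emph{pure} if all these weights are $0$. In that case, at every place $v$, the Frobenius eigenvalues on the $j$-th graded piece of the monodromy filtration have absolute value $q_v^{j/2}$ \cite[Th\'eor\`eme 1.8.4]{D}.
\end{itemize}
Say that $\tau$ has \emph{integral weights} if the eigenvalues of $\Ad\varphi_\tau({\rm Frob}_v)$ have absolute values in $q_v^{\Z/2}$. A cuspidal $\Pi$ which is unramified and tempered at one place is pure. If $\Pi$ is pure, then every $\Pi_v$ has integral weights. Moreover every unramified $\Pi_v$ then has unitary Satake parameter, and so is minimally ramified.

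\subsection{\bf Three local lemmas.}
Let $\cE_v$ be the set of $\tau\in\Irr(H_v)$ such that $\tau\prec\Ind_Q^{H_v}\Sigma$ for some proper parabolic subgroup $Q$ and some unitary representation $\Sigma$ of its Levi quotient.

\begin{lemma}\label{L:E}
The set $\cE_v$ is closed and contains no discrete series representation.
\end{lemma}

\begin{proof}
There are finitely many $Q$ up to conjugacy, and for each of them one $\Sigma$ weakly contains all the others. So $\cE_v$ is closed.

Let $\pi\prec\Ind_Q\Sigma$ be irreducible, and let $\xi\in\pi$ be a unit vector fixed by a compact open subgroup $K$. There are unit vectors $f_n\in(\Ind_Q\Sigma)^K$ whose diagonal matrix coefficients converge to that of $\xi$. Since $Q\backslash H_v/K$ is finite, $f(h)=(f_n(h))_n$ is a $K$-invariant function with values in the smooth part $\Sigma^*$ of a Hilbert space ultrapower of $\Sigma$. Each value of its diagonal coefficient is a finite sum of inner products, so this coefficient is that of $\xi$. Thus $\pi$ embeds in the representation smoothly induced from $\Sigma^*$. By Frobenius reciprocity, $r_Q(\pi)$ has a unitary central exponent. By Casselman's criterion \cite{Ca}, $\pi$ is not a discrete series.
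\end{proof}

\begin{lemma}\label{L:isol}
A discrete series representation $\pi\in\Irr(H_v)$ has a neighborhood in which no other representation has integral weights.
\end{lemma}

\begin{proof}
Suppose that $\pi_n\to\pi$, where $\pi_n\not\cong\pi$ has integral weights. Let $(L_0,\mu)$ be the supercuspidal support of $\pi$. The supercuspidal support is continuous \cite{Ta}, so that of $\pi_n$ is $(L_0,\mu\nu_n)$ for unramified characters $\nu_n\to1$. By (b),
\[ \varphi_{\pi_n}({\rm Frob}_v)=z_n\,\varphi_\mu({\rm Frob}_v), \]
where $z_n\to1$ is the element of the connected center of ${}^LL_0$ attached to $\nu_n$. For each weight $a$ of this torus in $\Ad$, the numbers $|a(z_n)|$ lie in one coset of $q_v^{\Z/2}$ and tend to $1$. Hence they equal $1$ for large $n$. As $\nu_n$ is also trivial on $Z_v$, it is then unitary.

Write $\nu_n=e^{i\eta_n}$, with $\eta_n\to0$ in $\fa_{L_0}^*$ and $\eta_n$ orthogonal to $\fa_{H_v}^*$. Only finitely many representations have support $(L_0,\mu)$, so $\eta_n\neq0$ for large $n$. Fix a large $n$ and put $\eta=\eta_n$. It defines a proper parabolic subgroup $Q$ with Levi factor $L\supset L_0$. We have $\eta\in\fa_L^*$, and the stabilizer of $\eta$ in the Weyl group $W$ is $W_L$. We shall show that $\pi_n$ is unitarily induced from $Q$, which contradicts Lemma \ref{L:E}. The argument is a form of the reduction to real infinitesimal character \cite{BM}.

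Embed $\pi_n$ in $\Ind_{Q_0}(\mu\nu_n)$, where $Q_0$ has Levi factor $L_0$. Suppose that $L_0$ is maximal in a Levi subgroup $L_1$ and that $\eta\notin\fa^*_{L_1}$. By generic irreducibility and the smallness of $\eta$, the two representations of $L_1$ induced from $\mu\nu_n$ are irreducible, hence isomorphic. So we may move the chamber of $Q_0$ across any wall not containing $\eta$. Following a generic segment that ends at $\eta$, we arrange that $Q_0\subset Q$. Therefore
\[ \pi_n\subset I:=\Ind_Q\tau \]
for an irreducible representation $\tau$ of $L$ with support $(L_0,\mu\nu_n)$.

Let $Q'$ be $Q$ or its opposite $\bar Q$. By the geometric lemma, $r_{Q'}(I)$ is filtered by pieces indexed by $x\in W_L\backslash W/W_L$, and the piece for $x=1$ is $\tau$. The central exponents of the piece for $x$ have unitary parts in $\Theta\, e^{i(x\eta)_L}$. Here $(\cdot)_L$ is the orthogonal projection to $\fa_L^*$, and $\Theta$ is a finite set of characters depending only on $\mu$ and $L$. Let $r^\eta_{Q'}$ be the direct summand of $r_{Q'}$ cut out by the exponents with unitary part in $\Theta e^{i\eta}$. As $\eta$ is small, the piece for $x$ contributes to it only if $(x\eta)_L=\eta$. Comparing lengths, this means $x\in W_L$. Hence
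\[ r_Q^\eta(I)\cong\tau\cong r^\eta_{\bar Q}(I). \]

Frobenius reciprocity now gives $\End(I)=\C$ and $r^\eta_Q(\pi_n)\cong\tau$. Since $\pi_n$ is unitary, Casselman's pairing identifies the Hermitian dual of $r_Q^\eta(\pi_n)$ with $r^\eta_{\bar Q}(\pi_n)\subset\tau$. So $\tau$, and with it $I$, carries a nondegenerate invariant Hermitian form. Thus $\pi_n$ is both a submodule and a quotient of $I$, and $\End(I)=\C$ forces $I=\pi_n$. The induced form is then definite, and so is the form on $\tau$.
\end{proof}

\begin{lemma}\label{L:ps}
For every place $v$, some $\tau_v\prec\cL_v$ has an open neighborhood $O_v\subset\Irr(H_v)$ consisting of minimally ramified representations. If $H_v$ and $\omega_v$ are unramified, $\tau_v$ can be any regular unitary unramified principal series with central character $\omega_v$.
\end{lemma}

\begin{proof}
Choose a minimal parabolic subgroup $M'U'$ of $H_v$ with $N_v\subset U'$ \cite[Theorem C.3.8]{CGP}. Let $J$ be the pro-$p$ radical of the Iwahori subgroup of $H_v^{der}$ attached to a chamber in the apartment of $M'$. Then $M'\cap J$ is normal in $M'$. As observed in \cite[\S2.3]{GL}, $Z_v\cap J=1$, because $Z_v$ has no $p$-torsion. So $M'/(M'\cap J)$ has an irreducible unitary representation $\mu$ on which $Z_v$ acts by $\omega_v$. In the unramified case we take $\mu$ to be an unramified character. After an unramified twist trivial on $Z_v$, we may assume that $\mu$ is regular: its central character has trivial stabilizer in $W$. For unitary unramified $\nu$ near $1$, the representation $\Ind(\mu\nu)$ is irreducible by Bruhat's theorem, and it is minimally ramified. Put $\tau_v=\Ind\mu$.

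A unitary representation near $\tau_v$ has support $\mu\nu$ with $\nu$ near $1$. It is Hermitian, so $\mu\bar\nu^{-1}\cong x(\mu\nu)$ for some $x\in W$. Regularity forces $x=1$, so $\nu$ is unitary. This gives $O_v$.

Conjugation by the center of $M'$ shrinks any compact subset of $U'$ into any neighborhood of $1$. So the conjugates of $\Ind_{N_v}^{U'}\chi_v$ together weakly contain the trivial representation. Inducing, we get $\Ind_{Z_vU'}^{H_v}(\omega_v\otimes1)\prec\cL_v$. Finally $\mu\prec\Ind_{Z_v}^{M'}\omega_v$, since $M'$ is amenable. Hence $\tau_v\prec\cL_v$.
\end{proof}

\subsection{\bf A test function.}\label{SS:test}
Let $S=S_0\sqcup S_1$ be a finite set of places, where $S_1$ contains a place $v_1$ at which $H$ and $\omega$ are unramified. Fix $v_0\in S_0$. For $v\in S_1$, choose $\tau_v$ and $O_v$ as in Lemma \ref{L:ps}. Put
\[ L^2_\omega=L^2(Z(\A)H(k)\backslash H(\A),\omega). \]
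Call an irreducible $\Pi\subset L^2_\omega$ \emph{good} if it is cuspidal and pure, $\Pi_v\cong\pi_v$ for $v\in S_0$, and $\Pi_v\in O_v$ for $v\in S_1$.

\begin{prop}\label{P:test}
There is $\phi\in C_c^\infty(H_S)$, depending only on the local data at $S$, whose operator norm is:
\begin{itemize}
\item[(i)] greater than $1$ on $\cL_S=\bigotimes_{v\in S}\cL_v$;
\item[(ii)] at most $1$ on every unitary representation with central character $\omega_S$ whose restriction to $H_{v_0}$ is unitarily induced from a proper parabolic subgroup;
\item[(iii)] at most $1$ on the orthogonal complement in $L^2_\omega$ of the good representations.
\end{itemize}
\end{prop}

\begin{proof}
For $v\in S_0$, put $\tau_v=\pi_v$, and let $O_v$ be an open neighborhood as in Lemma \ref{L:isol} which is disjoint from $\cE_v$. Put $O=\prod_{v\in S}O_v$. Some element of the group $C^*$-algebra has norm $3$ in $\tau_S$ and vanishes on $\Irr(H_S)\smallsetminus O$. Approximate it within $1$ by $\phi\in C_c^\infty(H_S)$. Then $\|\tau_S(\phi)\|>1$, while $\|\tau(\phi)\|\le1$ for $\tau\notin O$. This gives (i) and (ii).

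The continuous spectrum of $L^2_\omega$ embeds in a sum of representations unitarily induced from proper parabolic subgroups \cite[VI.2.1]{MW}, so it is covered by (ii). It remains to show that a discrete summand $\Pi$ with $\Pi_S\in O$ is good. Cuspidality follows by Wallach's argument \cite{Wa}. Otherwise $\Pi$ would have a nonunitary exponent along a proper parabolic subgroup \cite[I.4.11]{MW}, and so would $\Pi_{v_1}$. But all exponents of a unitary principal series are unitary. Next, $\Pi_{v_1}$ is unramified and tempered, so $\Pi$ is pure. Its components thus have integral weights, and $\Pi_v\cong\pi_v$ for $v\in S_0$.
\end{proof}

\section{\bf Proof of Theorem \ref{T:main}}\label{S:main}

Choose a minimal parabolic $k$-subgroup $P=MU$ with $N\subset U$ \cite[Theorem C.3.8]{CGP}. Let $Z_M$ be the center of $M$, and $A\subset Z_M$ its maximal split torus. Take $S$ as in \S\ref{SS:test}, with $H$ split at $v_1$. We make $S$ so large that, outside $S$, the character $\omega$ is unramified and $H\supset P\supset M$ extend to a reductive group scheme with a parabolic and a Levi subgroup. Put $K_v=H(\cO_v)$ for $v\notin S$, and let $\phi$ be as in Proposition \ref{P:test}.

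\subsection{\bf Passing from $N$ to $U$.}
Let $Q=LR$ be any parabolic $k$-subgroup, with unipotent radical $R$, and put $[R]=R(k)\backslash R(\A)$. This space is compact, so $C^\infty([R])$ is a direct sum of irreducible admissible representations $\sigma$. Each of them factors as $\bigotimes_{v\in T}\sigma_v\otimes\sigma^T$ for any finite set $T$ of places. Call $\sigma$ \emph{degenerate} if it is trivial on the adelic points of the unipotent radical of a proper parabolic $k$-subgroup containing $Q$. In that case $\Ind_{Z_vR_v}^{H_v}(\omega_v\otimes\sigma_v)$ is unitarily induced from a proper parabolic subgroup for every $v$.

\begin{lemma}\label{L:nondeg}
Let $\sigma$ be nondegenerate and let $v$ be any place.
\begin{itemize}
\item[(i)] $\sigma_v$ is nontrivial on the unipotent radical of each proper parabolic $k_v$-subgroup $Q_1\supset Q$.
\item[(ii)] If $H$ splits at $v$, and $m$ is central in $L_v$ but not in $H_v$, then $\sigma_v(mxm^{-1})\ne\sigma_v(x)$ for some $x\in R_v$.
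\end{itemize}
\end{lemma}

\begin{proof}
(i) The group $Q_1$ is defined over $k^{sep}$, and the intersection $Q_2$ of its Galois conjugates is a proper parabolic $k$-subgroup containing $Q$. Let $R_1\subset R_2$ be their unipotent radicals. The conjugates of ${\rm Lie}\,R_1$ span ${\rm Lie}\,R_2$. A cocharacter defining $Q_2$ filters $R_2$ by normal subgroups $R_{2,j}$, whose successive quotients are the weight spaces $\mathfrak r_j$ in ${\rm Lie}\,R_2$. The image of $(R_1\cap R_{2,j})(k_v)$ in $\mathfrak r_j(k_v)$ is thus a $k_v$-subspace lying in no $k$-rational hyperplane. By Pontryagin duality, it is dense in $\mathfrak r_j(k)\backslash\mathfrak r_j(\A)$.

Suppose that the normal subgroup $R_1(k_v)$ acts trivially. The functions in $\sigma$ are then left invariant under it. By descending induction on $j$, they are invariant under $R_{2,j}(\A)$. So $\sigma$ is degenerate.

(ii) The commutators $[m,x]$ with $x\in R_v$ generate a normal subgroup of $Q_v$. Choose a split maximal torus in $L$ and a Borel subgroup $B\subset Q$ containing it. Some simple root $\alpha$ has $\alpha(m)\neq1$, and our subgroup contains its root group. The simple root groups generate the unipotent radical of $B(k_v)$. So our subgroup contains the unipotent radical of the maximal parabolic subgroup attached to $\alpha$, and (i) applies.
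\end{proof}

Let $\mathcal W\subset C^\infty([U])$ be the space of all sums
\[ \vartheta_\varphi(u)=\sum_{\gamma\in N(k)\backslash U(k)}\varphi(\gamma u),\qquad\varphi\in\ind_{N(\A)}^{U(\A)}\chi. \]

\begin{lemma}\label{L:sigma}
There are a nondegenerate irreducible $\sigma\subset\mathcal W$ and a vector $f_S\in\ind_{Z_SU_S}^{H_S}(\omega_S\otimes\sigma_S)$ with $\|\phi f_S\|>\|f_S\|$.
\end{lemma}

\begin{proof}
Write $N(\A)=N(k)C_N$ with $C_N$ compact, and let $C\subset U_S$ be compact. As a compact open subgroup $J\subset U(\A^S)$ shrinks, the finite sets
\[ U(k)\cap C_N(CC^{-1}\times J)C_N^{-1} \]
stabilize. An element of all of them lies in $N_v$ for $v\notin S$, and hence in $N(k)$. For small $J$, let $\varphi_J$ be supported on $N(\A^S)J$, with $\varphi_J(nj)=\chi(n)$. Unfolding shows that the $U_S$-equivariant map $\varphi_S\mapsto\vartheta_{\varphi_S\otimes\varphi_J}$ is a positive multiple of an isometry on functions supported in $N_SC$.

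Since $C$ is arbitrary, $\Ind_{N_S}^{U_S}\chi_S\prec\bigoplus_{\sigma\subset\mathcal W}\sigma_S$. Inducing gives
\[ \cL_S\prec\bigoplus_{\sigma\subset\mathcal W}\Ind_{Z_SU_S}^{H_S}(\omega_S\otimes\sigma_S). \]
By Proposition \ref{P:test}(i), $\phi$ has norm greater than $1$ on some summand. The corresponding $\sigma$ is nondegenerate by Proposition \ref{P:test}(ii).
\end{proof}

Fix such $\sigma$ and $f_S$. We regard $f\in\ind_{Z(\A)U(\A)}^{H(\A)}(\omega\otimes\sigma)$ as a scalar function on $U(k)\backslash H(\A)$, and form the Poincar\'e series
\[ \cP f(h)=\sum_{\gamma\in Z(k)U(k)\backslash H(k)}f(\gamma h). \]
It is compactly supported modulo $Z(\A)H(k)$, so it lies in $L^2_\omega$. The map $\cP$ is $H(\A)$-equivariant, and
\begin{equation}\label{E:unfold}
\|\cP f\|^2=\int_{Z(\A)U(k)\backslash H(\A)}\ \sum_{\gamma\in Z(k)U(k)\backslash H(k)}f(\gamma h)\overline{f(h)}\,dh .
\end{equation}
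The term $\gamma=1$ is $\|f\|^2$.

\subsection{\bf Counting rational points.}
Let $w\notin S$. Choose a Borel subgroup $B_M$ of $M$ over $\cO_w$, and a maximal torus $T\subset B_M$ over $\cO_w$. The torus determines an apartment in the reduced building of $H_w$, with origin the vertex of $K_w$. The Borel subgroup $B_MU$ determines a closed dominant cone in it. Write $K_\cF$ for the parahoric subgroup of a facet $\cF$. Signs are chosen so that the dominant chamber $c_0$ at the origin has $K_{c_0}\supset(B_MU)(\cO_w)$. Then $K_\cF\supset U(\cO_w)$ for all dominant $\cF$. Call a dominant chamber $c$ \emph{adapted} if $K_c\cap M_w=K_{c_0}\cap M_w$.

\begin{lemma}\label{L:key}
Let $D=\prod_vD_v\subset H(\A)$ be compact. There is a constant $b$ with the following property. For almost all $w$, one can choose $B_M$ so that, for every dominant facet $\cF$, the set
\[ \Gamma_\cF=H(k)\cap Z(\A)(D^w\times K_\cF) \]
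satisfies:
\begin{itemize}
\item[(i)] $\Gamma_\cF$ meets at most $b$ cosets $Z(k)U(k)\gamma$;
\item[(ii)] $\Gamma_\cF\subset Z_M(k)U(k)$ if $\cF$ is an adapted chamber.
\end{itemize}
\end{lemma}

\begin{proof}
A $z$-extension of $H$ is surjective on $k$-points, on adelic points, and on parahoric subgroups at almost all places. So we may assume that $H^{der}$, and hence $M^{der}$, is simply connected.

If $\gamma\in H(k)\cap z(D^w\times K_\cF)$ with $z\in Z(\A)$, the product formula confines $z$ to finitely many cosets of $H(\A)^1$. So $z$ lies in a fixed compact set modulo $Z(k)$. After enlarging $D$, it therefore suffices to treat $\Gamma=H(k)\cap(D^w\times K_\cF)$. We may assume that $D=D^{-1}$ and that $D_v=K_v$ for almost all $v$.

Let $x_0$ span the top exterior power of ${\rm Lie}\,U$, and let $V\subset\bigwedge{\rm Lie}\,H$ be the $H$-module it generates. The stabilizer of the line $kx_0$ in $H(k)$ is $P(k)$. The weight $\lambda_0$ of $x_0$ has multiplicity one in $V$. For every other $T$-weight $\lambda$, the difference $\lambda_0-\lambda$ is a nonempty sum of roots of $U$. Fix an integral model of $V$ at almost all places.

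Let $\cO$ be the ring of integers of an unramified extension of $k_w$ splitting $T$, and let $y\in\cF$. The parahoric subgroup of $y$ over this extension is generated by $T(\cO)$ and the root subgroups $U_\beta(\varpi_w^{\lceil-\beta(y)\rceil}\cO)$. So $K_\cF$ preserves the lattice
\[ \bigoplus_\lambda\varpi_w^{\lceil(\lambda_0-\lambda)(y)\rceil}V_\lambda(\cO). \]
This lattice contains $x_0$. It lies in $V(\cO)$, because $y$ is dominant. If $\cF$ is a chamber, it lies in $\cO x_0+\varpi_wV(\cO)$. In particular $\Gamma x_0$ is contained in a finite set $X\subset V(k)$ independent of $w$, $B_M$ and $\cF$.

\smallskip
(ii) For almost all $w$, no element of $X\smallsetminus kx_0$ is congruent to a multiple of $x_0$ modulo $\varpi_w$. So $\Gamma\subset P(k)$. Let $m$ be the $M$-component of an element of $\Gamma$. As the chamber is adapted, $m$ lies in $M(\cO_w)$ and reduces into $B_M$. Thus $m$ lies in a finite subset of $M(k)$ independent of $w$ and $B_M$.

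The Borel subgroups containing no noncentral element of this subset form a dense open $k$-subvariety of the flag variety of $M$. By the Lang--Weil estimate and Hensel's lemma, for almost all $w$ there is a $B_M$ whose reduction contains the reduction of none of these elements. With this choice, $m\in Z_M(k)$.

\smallskip
(i) Since $\Gamma=\Gamma^{-1}$, it meets at most $|X|$ cosets $P(k)\gamma$. If $\gamma,\gamma'\in\Gamma$ lie in the same one, then $U(k)\gamma'$ is determined by $\gamma$ and the $M$-component of $\gamma'\gamma^{-1}$. So it suffices to bound the size of
\[ \Delta=M(k)\cap(D_M^w\times K'), \]
for a fixed compact $D_M\subset M(\A)$, uniformly in $w$ and in the compact subgroup $K'\subset M_w$.

Embed $M$ in ${\rm GL}_n$. The characteristic polynomials of products of at most $n^2+1$ elements of $\Delta$ have coefficients in a fixed compact subset of $\A$. So the eigenvalues of these products lie in a fixed finite subset of $\bar k$. Let $V_i$ be the composition factors of $\bar k^n$ under the group generated by $\Delta$. By Burnside's theorem, $\End(V_i)$ is spanned by at most $n^2$ products $\delta$, each of at most $n^2$ elements of $\Delta$. The action of $m\in\Delta$ on $V_i$ is determined by the traces ${\rm tr}(m\delta\,|\,V_i)$, which lie in a fixed finite set. Hence the image of $\Delta$ in $\prod_i{\rm GL}(V_i)$ has bounded size.

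Two elements with the same image differ by a unipotent element of $M^{der}(k)$. Gille \cite{Gi} proved that, when $[k:k^p]\le p$, a unipotent $k$-point of a simply connected semisimple group lies in the unipotent radical of a parabolic $k$-subgroup. As $M^{der}$ is anisotropic, the two elements are equal.
\end{proof}

\subsection{\bf The test vector outside $S$.}\label{SS:outside}
Given $0\neq\zeta\in\sigma^S$, we can choose $t\in A(\A^S)$, with almost all components equal to $1$, such that $U(\A^S)\cap tK^St^{-1}$ fixes $\zeta$. Let $f^S\in\ind(\omega^S\otimes\sigma^S)$ be the $K^S$-fixed vector supported on $Z(\A^S)U(\A^S)tK^S$ with value $\zeta$ at $t$. We now choose $\zeta$ so as to remove the terms of \eqref{E:unfold} that survive Lemma \ref{L:key}(ii).

Let $C_S\subset H_S$ be compact, with $f_S$ and $\phi f_S$ supported in $Z_SU_SC_S$. Suppose that $m\in Z_M(k)$ carries some point of
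\begin{equation}\label{E:supp}
Z(\A)U(\A)(C_S\times tK^S)
\end{equation}
into the same set. Projecting from $P(\A)$ to $M(\A)$, where $t$ is central, we see that modulo $Z(\A)$ the element $m$ lies in a compact set independent of $t$. So there is a finite set $\Xi\subset Z_M(k)\smallsetminus Z(k)$, independent of $\zeta$ and $t$, such that $m\in Z(k)\cup Z(k)\Xi$.

For each $m\in\Xi$, choose a place $v=v_m\notin S$, with distinct places for distinct $m$. We require that $H$ split at $v$, that $m\in K_v$, and that $\beta(m)-1$ be zero or a unit at $v$ for every root $\beta$ of a split maximal torus of $M_v$. By Lemma \ref{L:nondeg}(ii), $\sigma_v$ is nontrivial on a root group $U_\beta(k_v)$ with $\beta(m)\ne1$. So some subgroup $J_m=U_\beta(\varpi_v^{-j}\cO_v)$ has an eigenvector in $\sigma_v$ with nontrivial character $\theta_m$. The element $m$ normalizes $J_m$. Since $\beta(m)-1$ is a unit, the character $x\mapsto\theta_m(mxm^{-1})$ differs from $\theta_m$.

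Take $\zeta$ to be a $(J_m,\theta_m)$-eigenvector for all $m\in\Xi$, and fix $t$ and $f^S$ accordingly. Up to this point nothing depends on $w$.

\subsection{\bf The test vector at $w$.}
For almost all $w$, the space $\sigma_w^{U(\cO_w)}$ is a line $\C\zeta_w$, by the admissibility of $\sigma$. For almost all $w$ we also have $t_w=1$ and $\zeta\in\zeta_w\otimes\sigma^{S\cup\{w\}}$. Then $f_S\otimes f^S$ is the tensor product of a spherical vector at $w$ and a vector $f^w$ away from $w$.

Since $[U]$ is compact, there is a compact set $C=\prod_vC_v$, with $C_v=K_v$ for almost all $v$, such that
\[ U(\A)\big((C_S\times tK^S)^w\times K_\cF\big)\subset U(k)(C^w\times K_\cF) \]
for almost all $w$ and all dominant $\cF$. We choose $B_M$ by applying Lemma \ref{L:key} to $D=CC^{-1}$.

A \emph{panel} of a chamber is a face of codimension one. Let $e_\cF$ denote averaging over $K_\cF$.

\begin{lemma}\label{L:chamber}
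There are an adapted chamber $c$ and a $K_c$-fixed unit vector $f_w\in\ind_{Z_wU_w}^{H_w}(\omega_w\otimes\sigma_w)$, supported on $Z_wU_wK_c$, such that $\|e_\cF f_w\|^2\le q_w^{-1}$ for every panel $\cF$ of $c$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of adapted chambers $c$ with $\sigma_w^{U_w\cap K_c}\ne0$. For such $c$, this space is $\C\zeta_w$. The set $\mathcal C$ contains $c_0$, and we claim that it is finite. Otherwise some simple root $\alpha$, not a root of $M$, is unbounded on $\mathcal C$. Let $R_\alpha\subset U_w$ be the unipotent radical of the corresponding maximal parabolic subgroup. Each compact subset of $R_\alpha$ then lies in $K_c$ for some $c\in\mathcal C$, so $R_\alpha$ fixes $\zeta_w$. Being normal in $U_w$, it acts trivially on $\sigma_w$. This contradicts Lemma \ref{L:nondeg}(i).

Choose $c\in\mathcal C$ for which $U_w\cap K_c$ has maximal volume. Let $f_w$ be a $K_c$-fixed unit vector supported on $Z_wU_wK_c$, with $f_w(1)\in\C\zeta_w$. Let $\cF$ be a panel of $c$.

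If $U_w\cap K_\cF=U_w\cap K_c$, then $K_\cF\cap Z_wU_wK_c=K_c$. Hence
\[ \|e_\cF f_w\|^2=\langle e_\cF f_w,f_w\rangle=[K_\cF:K_c]^{-1}\le q_w^{-1}. \]

Otherwise $\cF$ lies on the wall of a root of $U$, and this root increases as one passes from $c$ to the adjacent chamber $c'$ of the apartment. Then $c'$ is adapted, and $U_w\cap K_{c'}=U_w\cap K_\cF$ strictly contains $U_w\cap K_c$. By maximality, $\sigma_w^{U_w\cap K_\cF}=0$. Now $e_\cF f_w$ is supported on $Z_wU_wK_\cF$ and its value at $1$ lies in this space. So $e_\cF f_w=0$.
\end{proof}

Put $f=f^w\otimes f_w$, scaled to have norm $1$. Then $\|\phi f\|^2=1+\delta$, where $\delta>0$ does not depend on $w$.

\begin{prop}\label{P:series}
For almost all $w$, the vector $\xi=\cP f$ satisfies
\[ \|\xi\|^2=1,\qquad\|\phi\xi\|^2=1+\delta,\qquad\|e_\cF\xi\|^2\le b/q_w\quad\text{for each panel $\cF$ of $c$}. \]
\end{prop}

\begin{proof}
Let $f'$ be $f$ or $\phi f$. It is supported in $Z(\A)U(k)(C^w\times K_c)$. By Lemma \ref{L:key}(ii), only elements of $Z_M(k)$ contribute to \eqref{E:unfold} for $f'$. The Iwahori factorization gives $U_wK_c\subset U_wK_w$, so $f'$ is also supported in \eqref{E:supp}. We are left with $\gamma=1$ and $\gamma=m\in\Xi$.

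The term for $m$ is an integral, over $h\in Z(\A)U(\A)\backslash H(\A)$, of
\[ \int_{[U]}f'(mum^{-1}\cdot mh)\,\overline{f'(uh)}\,du. \]
At $v=v_m$ we may take $h_v\in t_vK_v$, and then $mh_v\in t_vK_v$ too. Under right translation of $u$ by $x\in J_m$, the integrand is multiplied by $\theta_m(mxm^{-1})\overline{\theta_m(x)}$. This character is nontrivial, so the integral vanishes. Hence $\|\cP f'\|=\|f'\|$.

The function $e_\cF f$ is supported in $Z(\A)U(k)(C^w\times K_\cF)$. By Lemma \ref{L:key}(i), its Poincar\'e series has at most $b$ nonzero terms at any point. The Cauchy--Schwarz inequality and unfolding give $\|\cP(e_\cF f)\|^2\le b\|e_\cF f\|^2\le b/q_w$.
\end{proof}

\subsection{\bf Recognizing the Steinberg representation.}

\begin{lemma}\label{L:steinberg}
There is $\epsilon>0$, independent of $w\notin S$, with the following property. Let $\tau\in\Irr(H_w)$ have integral weights. Suppose that a unit vector $\xi\in\tau^{K_c}$ satisfies $\|e_\cF\xi\|\le\epsilon$ for all panels $\cF$ of a chamber $c$. Then $\tau$ is the Steinberg representation twisted by a character trivial on $K_c$.
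\end{lemma}

\begin{proof}
We may assume that $c=c_0$ and that $H$ is not a torus. We use the standard theory of Iwahori-fixed vectors \cite{Bo,Ca}. The representation $\tau$ is a constituent of an unramified principal series $\Ind\nu$, and $\dim\tau^{K_c}$ is at most the order $n$ of the absolute Weyl group.

Let $s$ be the reflection in a panel $\cF$. The Hecke algebra generator attached to $s$ is $T_s=(q_s+1)e_\cF-1$. Put
\[ R_s=-T_s^{-1}=1-(1+q_s^{-1})e_\cF. \]
Then $\|R_s\eta\|\le\|\eta\|$ for all $\eta$. Equality holds only if $e_\cF\eta=0$, and then $R_s\eta=\eta$.

Let $2\rho^\vee$ be the sum of the positive absolute coroots, and put $a=2\rho^\vee(\varpi_w)$. Take a reduced expression $s_1\cdots s_d$ for this translation. Its length $d$ is bounded independently of $w$. It involves every simple reflection, since it has infinite order in each irreducible factor of the affine Weyl group. Put $R=R_{s_d}\cdots R_{s_1}=\pm T_a^{-1}$.

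Up to powers of $q_w^{1/2}$, the eigenvalues of $T_a$ are among the numbers $(x\nu)(a)$, $x\in W$. Each of these is, up to sign, the determinant of a Satake parameter of $\nu$ on the nilradical of the dual Borel subalgebra. As $\tau$ has integral weights, the eigenvalues of $R$ have absolute values in $q_w^{\Z/2}$.

We have $\|R\|\le1$ and $\|R\xi-\xi\|\le2d\epsilon$. So $|\det((R-1)/2)|\le d\epsilon$. For $d\epsilon\le1$, it follows that $R$ has an eigenvalue within $2(d\epsilon)^{1/n}$ of $1$. Choose $\epsilon$ to make this distance less than $1/4$. Since $q_w^{-1/2}<3/4$, the eigenvalue has absolute value $1$. Applying $R_{s_1},R_{s_2},\dots$ in turn to an eigenvector, we see that every $e_\cF$ kills it.

The vectors killed by all $e_\cF$ form a module for the Iwahori--Hecke algebra, so they fill $\tau^{K_c}$. Thus each $T_s$ acts by $-1$, and the abelian group of elements of length zero acts by a character. These modules are those of the stated twists of the Steinberg representation.
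\end{proof}

\subsection{\bf Proof of (i)--(iv).}
Put $\Lambda=\|\phi\|_{L^1}^2/\epsilon^2$. The number of panels of $c$ is bounded. So Proposition \ref{P:series} gives, for almost all $w$,
\begin{equation}\label{E:ineq}
\|\phi\xi\|^2>\|\xi\|^2+\Lambda\sum_\cF\|e_\cF\xi\|^2.
\end{equation}
Decompose $L^2_\omega$ as an orthogonal sum of good representations and their common complement. Both sides of \eqref{E:ineq} are additive over this decomposition. By Proposition \ref{P:test}(iii), the inequality fails for the component of $\xi$ in the complement. So it holds for the component $\xi_\Pi$ in some good $\Pi$. Then $\xi_\Pi\neq0$, and $\|e_\cF\xi_\Pi\|\le\epsilon\|\xi_\Pi\|$ for all panels $\cF$.

Assertion (i), and (iii) for $v\in S_1$, hold because $\Pi$ is good. The vector $\xi_\Pi$ is fixed by $K_c$ and by $K_v$ for $v\notin S\cup\{w\}$. As $\Pi$ is pure, Lemma \ref{L:steinberg} gives (ii), and \S\ref{SS:galois} gives the rest of (iii).

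Unfolding $\langle\cP f,\xi_\Pi\rangle\ne0$ shows that, for some $h$, the function $u\mapsto\xi_\Pi(uh)$ on $[U]$ is not orthogonal to $\sigma$. It therefore pairs nontrivially with some $\vartheta_\varphi\in\mathcal W$. Unfolding again, we find $u\in U(\A)$ with
\[ \int_{N(k)\backslash N(\A)}\xi_\Pi(nuh)\,\chi(n)^{-1}\,dn\ne0. \]
This is (iv).

\subsection{\bf Proof of (v).}
We choose $\tau_{v_1}$ more carefully. The group $G=H^\vee_{ad}$ has finitely many conjugacy classes of connected semisimple subgroups. Consider those which have trivial centralizer and smaller rank than $G$. Each has finite index in its normalizer. So the semisimple classes meeting one of these normalizers lie in a proper Zariski closed subset $Y$ of the variety of semisimple classes. The Satake parameters allowed in Lemma \ref{L:ps} at the split place $v_1$ are Zariski dense in this variety. We take $\tau_{v_1}$ and $O_{v_1}$ so that all Satake parameters from $O_{v_1}$ lie outside $Y$.

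Let $E/k$ be the splitting field of the Galois action on $H^\vee$; the place $v_1$ splits in $E$. Let $G_1\subset G$ be the Zariski closure of the image of $\Gal(k^{sep}/E)$ under $\rho_\Pi$. It is reductive.

By (ii) and \S\ref{SS:galois}(b), the Frobenius weights of $\Ad\circ\rho_\Pi$ at $w$ are even, and the multiplicity of the weight $0$ is the rank of $G$. By \S\ref{SS:galois}(c), the kernel of the monodromy operator at $w$ has this same dimension. Hence $G_1^0$ contains a regular unipotent element of $G$. The centralizer of $G_1^0$ is then both reductive and unipotent, so it is trivial. In particular $G_1^0$ is semisimple.

The group $G_1$ normalizes $G_1^0$ and contains the Satake parameter at $v_1$. So $G_1^0$ has full rank. Its center is trivial, so its roots generate the root lattice of $G$. A closed symmetric subsystem with this property is the whole root system. Thus $G_1=G$, and Theorem \ref{T:main} is proved. \qed

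\section{\bf Proof of Theorem \ref{T:ext} and Corollary \ref{C:local}}\label{S:ext}

Let $Q=LN$ be the given parabolic subgroup. A bar denotes images in the adjoint group of $H$. Let $\lambda$ be a $k$-cocharacter of the center of $L$ with positive weights on $N$. Define $x_0\in V$ as in the proof of Lemma \ref{L:key}, with $N$ in place of $U$. Then $V=\bigoplus_{j\ge0}V_j$, where $V_0=kx_0$ and $\lambda(s)$ acts on $V_j$ by $s^{j_0-j}$ for a fixed $j_0$.

Take $S$ as in \S\ref{SS:test}. We make it so large that, for $v\notin S$, these data and $\ell$ extend over $\cO_v$ with $H$ reductive, $\omega_v$ is unramified, and $\psi_v$ is trivial on $\cO_v$.

\subsection{\bf Choice of the data.}
Our extension $k'$ will be split at $S$. Let $S'$ be the set of places above $S$, and $\A'$ the adeles of $k'$. Then $H_{S'}=(H_S)^p$, and $\omega'_{S'}$ and $\chi'_{S'}$ are products of copies of $\omega_S$ and $\chi_S$. We put $\pi_v$ at the first place above each $v\in S_0$, and use Lemma \ref{L:ps} at the other places of $S'$.

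These local data do not depend on $k'$. So before choosing $k'$ we can fix the function $\phi$ of Proposition \ref{P:test}, and a vector
\[ f_{S'}\in\ind_{Z_{S'}N_{S'}}^{H_{S'}}(\omega'_{S'}\otimes\chi'_{S'})\quad\text{with}\quad\|\phi f_{S'}\|>\|f_{S'}\|. \]
Choose a compact $C\subset H_S$ such that $f_{S'}$ and $\phi f_{S'}$ are supported in $Z_{S'}N_{S'}C'$, where $C'=C\times\dots\times C$.

Let $\Xi$ be the finite set of noncentral $m\in\bar L(k)$ which are integral outside $S$ and whose component at $S$ lies in the projection of $\bar Q_S\cap\bar C\bar C^{-1}$ to $\bar L_S$. For $m\in\Xi$, choose distinct places $v_m\notin S$ at which $H$ splits. Some root group $x_\beta$ of $L$ over $k_{v_m}$ does not commute with $m$. The polynomial map $s\mapsto x_\beta(-s)mx_\beta(s)$ is then nonconstant, hence unbounded. So there is $g_m\in L_{v_m}$ such that $g_m^{-1}mg_m$ is not integral. Multiplying $g_m$ by a high power of $\lambda(\varpi_{v_m})$, we arrange that $\chi_{v_m}$ is trivial on $N_{v_m}\cap g_mH(\cO_{v_m})g_m^{-1}$.

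Fix one more place $w$, and positive integers $n$ and $r$ with $p\nmid r$. Choose $a\in k$ which vanishes at $S$ and at all $v_m$, and has a pole of order $r$ at $w$. Put
\[ k'=k(y),\qquad y^p-y=a. \]
Then $S$ and the $v_m$ split completely, while $w$ is totally ramified with different exponent $(p-1)(r+1)$. In particular, the genus of $k'$ tends to infinity with $r$.

Define $g\in L(\A'^{S'})$ to be $g_m$ at one place above each $v_m$, to be $\lambda(\varpi_w)^{-n}$ at the place above $w$, and to be $1$ elsewhere. Put $K'=\prod_{v'\notin S'}H(\cO_{v'})$. If $r$ is large in terms of $n$, then $\chi'$ is trivial on $N(\A'^{S'})\cap gK'g^{-1}$; above $w$, this holds because the different is large. So there is a nonzero $K'$-fixed function $f^{S'}$, supported on $Z(\A'^{S'})N(\A'^{S'})gK'$, which transforms on the left by $\omega'\otimes\chi'$. Put $f=f_{S'}\otimes f^{S'}$, and let $\cP$ now denote summation over $Z(k')N(k')\backslash H(k')$.

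\subsection{\bf The Poincar\'e series.}

\begin{lemma}\label{L:ext}
If $n$ is large, and $r$ is large in terms of $n$, then $\|\cP f\|=\|f\|$ and $\|\cP(\phi f)\|=\|\phi f\|$.
\end{lemma}

\begin{proof}
An element $\gamma\in H(k')$ contributing to the analogue of \eqref{E:unfold} has the form
\[ \gamma=z\,n_1\,gdg^{-1}\,n_2,\qquad z\in Z(\A'),\quad n_1,n_2\in N(\A'),\quad d\in C'C'^{-1}\times K'. \]

Let $j$ be the largest index for which $\gamma x_0$ has a nonzero component in $V_j$. The group $N$ fixes $x_0$, and acts trivially on the graded pieces of the filtration by the subspaces $V_0\oplus\dots\oplus V_i$. So this component equals that of $gdg^{-1}x_0$. Its coordinates are bounded independently of $n$ and $r$ above $S$ and the $v_m$. They are divisible by $\varpi_w^{nj}$ above $w$, and integral elsewhere. For large $n$, the product formula forces $j=0$. Thus $\gamma\in Q(k')$, and we may assume that $\gamma\in L(k')$.

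The component of $g$ above $w$ is central in $L$. So, in a fixed matrix realization of $\bar L$, the entries of $\bar\gamma$ have polar divisors of degree bounded independently of $r$. If such an entry $x$ is not in $k$, then $k'=k(x)$, and Castelnuovo's inequality \cite[Theorem 3.11.3]{St} gives
\[ {\rm genus}(k')\le p\cdot{\rm genus}(k)+(p-1)(\deg x-1). \]
This fails for large $r$. Hence $\bar\gamma\in\bar L(k)$.

Above each $v_m$ there is a place at which $g$ is trivial, so $\bar\gamma$ is integral outside $S$. If $\bar\gamma$ were not central in $\bar L$, it would be some $m\in\Xi$. Then $g_m^{-1}mg_m$ would be integral, contrary to our choice. So $\gamma$ is central in $L$.

The character $\chi'$ is nondegenerate, since $\pi_{v_0}$ embeds in $\cL_{v_0}$ but does not lie in $\cE_{v_0}$. If $\gamma\notin Z(k')$, then Lemma \ref{L:nondeg}(ii), applied over $k'$, shows that $\gamma$ does not fix $\chi'$. Its term then vanishes on integration over $N(k')\backslash N(\A')$. Only the term $\gamma=1$ remains.
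\end{proof}

\subsection{\bf Conclusion.}
By Lemma \ref{L:ext}, $\xi=\cP f$ satisfies $\|\phi\xi\|>\|\xi\|$. By Proposition \ref{P:test}(iii) over $k'$, it has nonzero projection to some good $\Pi$. This $\Pi$ is pure and has $K'$-fixed vectors, so it satisfies (i) and (ii) of Theorem \ref{T:ext}. Unfolding its pairing with $\xi$ gives (iii). \qed

\smallskip
For Corollary \ref{C:local}, start with any function field having $a$ places with completion $F$. Apply Theorem \ref{T:ext} with $N=1$, or with a global Whittaker datum if all the $\pi_i$ are generic. As $H$ is adjoint, all local Whittaker data are conjugate, so the hypothesis on the $\pi_i$ holds. The center is trivial and $H$ is split, so every minimally ramified representation is unramified and tempered. \qed

\end{document}
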